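# Equations, singularities and degrees of the toric varieties of multiple zeta values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burmester, Charlton, Kidambi, Lotter and Preiß showed that the variety of motivic multiple zeta values of weight $j$ is not normal for large $j$, and that the degrees of its equations are unbounded. We determine the size of both phenomena. The largest degree of a minimal equation, the degree needed to cut out the variety as a set, the regularity, and the largest number of analytic branches at a point are all $e^{\Theta(j)}$. We also show that the variety is not Cohen–Macaulay for $j\ge 76$, and we find the exact asymptotics of the logarithm of its degree. The results hold as well for the stuffle varieties and the universal signature varieties.

## 1. Introduction

Let $H=\mathbb C[V]$ be a polynomial ring whose variables have positive integer weights, with $\lambda_a<\infty$ variables of weight $a$. Let $\mathcal A_j$ be the set of monomials of weight $j$, and put
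$$R_j=\mathbb C[\mathcal A_j]=\mathbb C[y_m:m\in\mathcal A_j]/I_j,\qquad X_j=\operatorname{Proj}R_j .$$
Thus $I_j$ is the ideal of polynomial relations among the elements of weight $j$, and $X_j$ is the relation variety $\mathcal R_j(H)$ of [BCKLP]. We assume throughout that
$$\lambda_a\ge1\quad\text{for } a=2,3,5\text{ and for all } a\ge7. \tag{H}$$

This covers the following algebras, after extending scalars to $\mathbb C$.

1. **Motivic multiple zeta values (MZVs).** By Brown [Bro], this algebra is freely generated by the Lyndon words in $2,3$. Here $\lambda_a\sim\rho^a/a$, where $\rho=1.3247\ldots$ satisfies $\rho^3=\rho+1$.
2. **The stuffle algebra and the regularized shuffle and stuffle algebras** of [BCKLP]. Here $\lambda_a\sim 2^a/a$.
3. **The shuffle algebra on $d\ge2$ letters.** Here $\lambda_a\sim d^a/a$, and $X_j$ is the universal signature variety $\mathcal U_{d,j}$ of [AFS].
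4. **Formal MZVs.** This is a polynomial algebra by the theorem of Ecalle and Racinet [Rac]; see also [BCK]. It surjects onto the first example, so it satisfies (H), although its numbers $\lambda_a$ are not known in general.

### Previous results

For motivic MZVs, [BCKLP, §3] computes $\dim X_j$ and proves the following.

* $X_j$ is normal exactly for $j\le15$, $j=17$ and $j=19$.
* For every $n$ there is a $j$ such that $I_j$ is not generated in degree $\le n$.

That paper also tabulates $\deg X_j$ for $j\le23$, and proves similar results for the stuffle varieties.

The second statement uses the rigid square matrices of Colmenarejo, Galuppi and Michałek [CGM, Lemma 2.8, Proposition 2.9], who proved it for signature varieties. Their construction uses weight at least $n!$ to produce a generator of degree $n$. It therefore gives degrees of order at most $\log j/\log\log j$, and I know of no better lower bound. The paper [CGM] also studies the degrees of the rough Veronese varieties, in which the weights of the variables are truncated.

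### New results

Consider three invariants:

* $\mu_j$, the largest degree of a minimal generator of $I_j$;
* $\sigma_j$, the least $D$ such that $X_j$ is the common zero set of forms of degree $\le D$;
* $b_j$, the largest number of analytic branches at a point of $X_j$, that is, the largest cardinality of a fibre of the normalization map.

Clearly $\sigma_j\le\mu_j\le\operatorname{reg}I_j$, and $b_j=1$ if $X_j$ is normal. Let $p(j)=e^{O(\sqrt j)}$ be the number of partitions of $j$.

**Theorem 1.** *Let $j\ge125$ and $N=\lfloor (j-77)/48\rfloor$. Then*
$$2^{N+2}-2\ \le\ \sigma_j\ \le\ \mu_j\ \le\ (j+1)\,p(j)\,e^j,\qquad\qquad 2^N\le b_j\le e^j .$$
*Moreover, $I_j$ has a Gröbner basis of degree at most $(j+1)p(j)e^j$, and*
$$\operatorname{reg}I_j\le|\mathcal A_j|\,(j+1)\,p(j)\,e^j.$$

In all four examples $|\mathcal A_j|=e^{O(j)}$. Hence $\sigma_j$, $\mu_j$, $\operatorname{reg}I_j$ and $b_j$ are all $e^{\Theta(j)}$.

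**Theorem 2.** *For $j\ge76$, the variety $X_j$ fails Serre's condition $S_2$. In particular, neither $X_j$ nor $R_j$ is Cohen–Macaulay.*

**Theorem 3.** *Suppose that $\lambda_a\sim\rho^a/a$ and $\rho^{2a_0}>2$, where $a_0$ is the least weight of a variable. This holds in examples 1–3. Then*
$$\log\deg X_j=\sum_{a=7}^{j-7}\lambda_a\log\Big(1+\frac{\lambda_{j-a}}{\lambda_a}\Big)+O(j^2).$$
*Consequently*
$$\log\deg X_j\ \sim\ \frac{2\rho^{j/2}}{j}\sum_{t\in \frac j2+\mathbb Z}\rho^{t}\log\big(1+\rho^{-2t}\big).$$

The last series depends only on the parity of $j$. So the degree of $X_j$ is doubly exponential, while the degrees of all its syzygies are at most singly exponential.

**Theorem 4.** *Let $P\subset\mathbb R^d$ be a lattice polytope. For all large $j$, the projective toric variety defined by $P\cap\mathbb Z^d$ is the intersection of $X_j$ with a coordinate subspace.*

Theorem 1 determines the order of growth of the logarithms, but not the best constants in the exponents. The conjecture of [BCKLP] on generators of the extended double shuffle relations is neither used nor settled here. No proof relies on machine computation.

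## 2. Faces

We identify monomials with their exponent vectors. Whenever $\lambda_a>0$, fix a variable $x_a$ of weight $a$.

A *face* of $\mathcal A_j$ is the subset on which some linear functional attains its minimum. Subtracting a multiple of the weight, we may take this minimum to be $0$. A face of a face is a face. For $F\subset\mathcal A_j$, let $X_F\subset\mathbb P^{|F|-1}$ be the toric variety parametrized by $F$.

We use the following standard facts about faces $F$; see [GKZ, Ch. 5].

**(F1)** If a product of elements of $F$ equals a product of elements of $\mathcal A_j$, then the latter all lie in $F$. The intersection of $X_j$ with the subspace $\{y_m=0\text{ for }m\notin F\}$ is $X_F$.

**(F2)** The punctured affine cone over $X_j$ is the disjoint union of the orbits $O_F=\operatorname{Hom}(\mathbb ZF,\mathbb C^*)$. The coordinate $y_m$ is nonzero on $O_F$ exactly when $m\in F$.

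**(F3)** A point of $O_F$ has $[\mathbb Z\mathcal A_j\cap\mathbb RF:\mathbb ZF]$ preimages in the normalization. Indeed, over $O_F$ the normalization is the restriction map
$$\operatorname{Hom}(\mathbb Z\mathcal A_j\cap\mathbb RF,\mathbb C^*)\to\operatorname{Hom}(\mathbb ZF,\mathbb C^*).$$
Thus $b_j$ is the largest of these indices.

## 3. The lower bounds in Theorem 1

We construct a face with a single relation, whose coefficients double along a chain of length proportional to $j$.

Choose $c\in\{8,12,16\}$ with $c\equiv j\pmod 3$, and put $q=(j-3-c)/3$. Define
$$u_i=x_{q-4i},\quad v_i=x_{q-4i+1}\quad(0\le i\le N),\qquad z_s=x_{c+4s}\quad(0\le s\le 3N).$$
Since $48N\le j-77$, we have
$$q-4N\ge\frac{j-19}3-\frac{j-77}{12}>\frac j4,\qquad c+12N\le16+\frac{j-77}4<\frac j4. \tag{1}$$
So these variables exist by (H). They are distinct from each other and from $x_3$.

For $0\le s\le3N$, call
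$$(i_1,i_2,i_3)=\big(\lfloor s/3\rfloor,\lfloor (s+1)/3\rfloor,\lfloor (s+2)/3\rfloor\big)$$
the *balanced triple* of sum $s$. Up to order, it is the unique integer triple of sum $s$ minimizing $i_1^2+i_2^2+i_3^2$. Denote that minimum by $Q(s)$. Using the balanced triple, put
$$m_s=z_s\,x_3\,u_{i_1}u_{i_2}u_{i_3},\qquad m'_s=z_s\,v_{i_1}v_{i_2}v_{i_3}.$$
Both monomials have weight $c+3+3q=j$.

**Lemma 5.** *For every nonempty $\Sigma\subset\{0,\dots,3N\}$, the set $F_\Sigma=\{m_s,m'_s:s\in\Sigma\}$ is a face of $\mathcal A_j$.*

*Proof.* We pass through a decreasing sequence of faces, each containing $F_\Sigma$.

*Step 1.* The monomials involving only $x_3$, the $u_i$, the $v_i$ and the $z_s$ with $s\in\Sigma$ form a face.

*Step 2.* By (1), such a monomial has at most three factors among the $u_i$ and $v_i$. Pass to the face where it has exactly three.

*Step 3.* Let $i_1,i_2,i_3$ be the indices of these three factors, and let $z_{s_1},\dots,z_{s_k}$ be the $z$-factors. Consider the linear functional
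$$\varepsilon=(\text{number of $v$-factors})+3\,(\text{exponent of }x_3).$$
The condition that the weight is $j=3q+3+c$ reads
$$\varepsilon-3+(k-1)c+4(s_1+\dots+s_k)=4(i_1+i_2+i_3). \tag{2}$$
Since $4\mid c$, we get $\varepsilon\equiv3\pmod4$, so $\varepsilon\ge3$. Pass to the face $\varepsilon=3$. There a monomial has either three $v$-factors and no $x_3$, or three $u$-factors and one $x_3$.

*Step 4.* Now (2) excludes $k=0$. Pass to the face $k=1$. There (2) says that $i_1+i_2+i_3=s_1$.

*Step 5.* Consider the functional with value $i^2$ on $u_i$ and $v_i$, value $-Q(s)$ on $z_s$, and value $0$ on $x_3$. It is nonnegative on the current face and vanishes exactly when the triple is balanced. Its zero set is $F_\Sigma$. ∎

Take
$$\Sigma=\{0\}\cup\{3i+1:0\le i<N\}\cup\{3N\}.$$
In additive notation, the vectors $d_i=v_i-u_i-\frac13x_3$ are linearly independent. The differences $w_s=m'_s-m_s$ are
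$$w_0=3d_0,\qquad w_{3i+1}=2d_i+d_{i+1},\qquad w_{3N}=3d_N.$$

The variable $z_s$ occurs only in $m_s$ and $m'_s$. So, as in a Lawrence lifting [Stu, Ch. 7], the integer linear relations on $F_\Sigma$ are exactly the relations $\sum_{s\in\Sigma}n_sw_s=0$. Comparing coefficients of the $d_i$ gives
$$3n_0+2n_1=0,\qquad n_{3i-2}+2n_{3i+1}=0\quad(0<i<N),\qquad n_{3N-2}+3n_{3N}=0 .$$
The integer solutions are the integer multiples of
$$n_{3N}=1,\qquad n_{3i+1}=-3(-2)^{N-1-i},\qquad n_0=2(-2)^{N-1}. \tag{3}$$

**Equations.** It follows that $X_{F_\Sigma}$ is an irreducible hypersurface in $\mathbb P^{2N+3}$. Its binomial equation has degree
$$\sum_{s\in\Sigma}|n_s|=1+3(2^N-1)+2^N=2^{N+2}-2.$$
Suppose that forms of degree $\le D$ cut out $X_j$ as a set. By (F1), their restrictions to $\mathbb P^{2N+3}$ cut out this hypersurface. Some restriction is nonzero, and it is divisible by the binomial. Hence $\sigma_j\ge2^{N+2}-2$.

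**Branches.** Let $F'=F_{\Sigma\setminus\{0\}}$, which is a face by Lemma 5. By (3), $w_0$ lies in $\mathbb Z\mathcal A_j\cap\mathbb RF'$. Since (3) generates all integer relations on $F_\Sigma$, the order of $w_0$ modulo $\mathbb ZF'$ is $|n_0|=2^N$. By (F3), $b_j\ge2^N$.

For example, for $j=125$ the relation (3) is the sextic identity
$$(x_8x_{39}^3)^2\,(x_{12}x_3x_{38}^2x_{34})^3\,(x_{20}x_{35}^3)=(x_8x_3x_{38}^3)^2\,(x_{12}x_{39}^2x_{35})^3\,(x_{20}x_3x_{34}^3).$$

## 4. The upper bounds in Theorem 1

The *shape* of $m\in\mathcal A_j$ is the vector $\bar m\in\mathbb N^j$ whose $a$-th entry is the number of factors of $m$ of weight $a$. Let $B$ be the matrix whose columns are the distinct shapes. It has $j$ rows and at most $p(j)$ columns.

**Lemma 6.** *Every minor of $B$ has absolute value at most $e^j$.*

*Proof.* Multiply row $a$ by $a/j$. Every column is now nonnegative with sum $1$, so every minor has absolute value at most $1$ by Hadamard's inequality. The minors of $B$ are therefore bounded by $\prod_{a=1}^j(j/a)=j^j/j!\le e^j$. ∎

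### Branches

Let $F$ be a face, and let $V_F$ be the set of variables occurring in it. The group $(\mathbb Z\mathcal A_j\cap\mathbb RF)/\mathbb ZF$ lies in the torsion subgroup of $\mathbb Z^{V_F}/\mathbb ZF$.

Suppose that $x,x'\in V_F$ have the same weight. Choose monomials $xn$ and $x'n'$ in $F$. From $(xn)(x'n')=(x'n)(xn')$ and (F1) we get $x'n\in F$. Hence $x-x'\in\mathbb ZF$.

It follows that $\mathbb Z^{V_F}/\mathbb ZF$ is the cokernel of a submatrix of $B$. The order of its torsion subgroup is the greatest common divisor of the nonzero minors of largest size of that submatrix. So $b_j\le e^j$ by Lemma 6 and (F3).

### Gröbner bases

By [Stu, Lemma 4.6 and Theorem 4.7], if an $r\times n$ integer matrix has rank $r$ and maximal minors bounded by $\Delta$, then every reduced Gröbner basis of its toric ideal has degree at most $(r+1)(n-r)\Delta$. Apply this to a maximal independent set of rows of $B$. For any term order, the toric ideal $I_B$ then has a binomial Gröbner basis of degree at most
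$$D:=(j+1)p(j)e^j.$$

We transfer this bound to $I_j$. The transfer is an instance of the theory of nested configurations [AHOT, OH], and we include a direct proof.

Order the variables of $H$ and the shapes arbitrarily. Order $\mathcal A_j$ first by shape. Within a shape, put $m'<m$ if $m'$ has the larger exponent at the first variable where they differ.

For a monomial $M$ in the $y_m$, let $\bar M$ be the corresponding monomial in the shapes. Define a term order $\prec$ by first comparing $\bar M$ and $\bar M'$ in a fixed term order. If $\bar M=\bar M'$, put $M'\prec M$ if $M'$ has the larger exponent at the smallest $m$ where they differ.

Let $M$ be a monomial in $\operatorname{in}(I_j)$. Then some $M'\prec M$ has the same image in $H$. We show that $M$ has a divisor of degree at most $D$ in $\operatorname{in}(I_j)$.

*Case 1: $\bar M\ne\bar M'$.* Then $\bar M\in\operatorname{in}(I_B)$. So $M$ has a divisor $M_1$ of degree at most $D$ such that $\bar M_1$ is the leading term of a binomial $\bar M_1-L\in I_B$. Redistribute the variables in the image of $M_1$ into monomials with the shapes prescribed by $L$. This gives $M_2\prec M_1$ with the same image, so $M_1\in\operatorname{in}(I_j)$.

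*Case 2: $\bar M=\bar M'$.* Cancel the common factors of $M$ and $M'$. Let $m$ and $m'$ be the smallest elements of $\mathcal A_j$ occurring in $M$ and $M'$, respectively. They have the same shape, and $m'<m$.

Let $x$ be the first variable where $m$ and $m'$ differ. Its exponent is larger in $m'$. Since the shapes agree, some later variable $x'$ of the same weight divides $m$. Since $M$ and $M'$ have the same image, $M/y_m$ has a factor $y_n$ with $x\mid n$. Then
$$y_my_n-y_{mx/x'}\,y_{nx'/x}\in I_j .$$
The two terms have the same shapes, and $mx/x'<m\le n$. So the leading term is $y_my_n$, which divides $M$.

Thus $I_j$ has a Gröbner basis of degree at most $D$, and in particular $\mu_j\le D$.

### Regularity

We have $\operatorname{reg}I_j\le\operatorname{reg}\operatorname{in}(I_j)$. By the Taylor resolution, the latter is at most the degree of the least common multiple of the minimal generators of $\operatorname{in}(I_j)$. That degree is at most $|\mathcal A_j|D$. This completes the proof of Theorem 1. ∎

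## 5. Proof of Theorem 2

Let $j\ge76$, and let $V_j$ be the set of variables that divide some element of $\mathcal A_j$. We construct an orbit of codimension two and a rational function that is regular around it but does not extend across it.

### A face

Let $T$ be the set of weights of monomials of $H$. Thus $T=\mathbb N$ if $\lambda_1>0$, and $T=\mathbb N\setminus\{1\}$ otherwise, where $0\in\mathbb N$. For $a\in T$ put
$$g(a)=\max\{2k+3l:\ k,l\in\mathbb N,\ a-5k-9l\in T\}.$$
This function is superadditive and satisfies $g(a)\le2a/5$. It vanishes for $a\le4$, and
$$g(5)=2,\qquad g(9)=3,\qquad g(18)=6.$$
Hence
$$\Gamma=\{(a,b)\in T\times\mathbb Z:\ b\le g(a)\}$$
is a monoid. It lies in the pointed cone $K$ spanned by $(5,2)$ and $(0,-1)$.

Define a linear map $\phi:\mathbb R^{V_j}\to\mathbb R^2$ on a variable $x$ of weight $a$ by
$$\phi(x)=\begin{cases}(a,\,g(a))& a\le18\quad(\text{small}),\\ (0,0)&19\le a\le j-19\quad(\text{middle}),\\ -(j-a,\,g(j-a))& a\ge j-18\quad(\text{large}).\end{cases}$$

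Then $\phi(\mathcal A_j)\subset\Gamma$. This is clear for a monomial with no large variable. If a monomial has a large variable, its other factors are small, say of weights $a_i$. Its image is then $\big(0,\sum g(a_i)-g(\sum a_i)\big)$, which lies in $\Gamma$ by superadditivity.

Since $K$ is pointed, $F=\mathcal A_j\cap\ker\phi$ is a face.

**Lemma 7.** *The face $F$ spans $\ker\phi$.*

*Proof.* Let $f$ be a linear functional vanishing on $F$. The vectors $\phi(x_2)$ and $\phi(x_5)$ are independent. After subtracting a functional that factors through $\phi$, we may therefore assume $f(x_2)=f(x_5)=0$. We must show that $f=0$.

*Middle variables.* Every weight $j$ monomial in middle variables lies in $F$. Those with two factors show that $f(x)=f(a)$ depends only on the weight $a$ of $x$, and that $f(j-a)=-f(a)$. Those with three factors give
$$f(a)+f(b)=f(a+b)\qquad(a,b\ge19,\ a+b\le j-19).$$
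Hence $f(a+1)-f(a)=f(20)-f(19)$ for $19\le a\le j-39$. By the symmetry $f(j-a)=-f(a)$, the same holds for $38\le a\le j-20$.

As $j\ge76$, these two ranges cover $19\le a\le j-20$. So $f$ is an affine function of $a$ on $[19,j-19]$. It is linear because $f(38)=2f(19)$, and it is then zero because $f(j-a)=-f(a)$.

*Small and large variables.* Call a monomial $n$ of weight $a\le18$ *tight* if $\phi(n)=(a,g(a))$. In that case $nx\in F$ for every variable $x$ of weight $j-a$. So $f$ takes the same value on all tight monomials of the same weight.

If $\lambda_1>0$, the tight pairs $(x_1^2,x_2)$ and $(x_1^3,x_3)$ give $f(x_1)=f(x_3)=0$. If $\lambda_1=0$, then $g(6)=0$, and the tight pair $(x_2^3,x_3^2)$ gives $f(x_3)=0$. In both cases the tight pair $(x_9^2,x_5^3x_3)$ gives $f(x_9)=0$.

By the definition of $g$, each $a\in T$ with $a\le18$ is the weight of a tight monomial in $x_2,x_3,x_5,x_9$ and, if it exists, $x_1$. So $f$ vanishes on all tight monomials. Every small variable is tight, and every large variable times a suitable tight monomial lies in $F$. Thus $f=0$. ∎

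### A function that does not extend

The monomials
$$n_1=x_5x_{23}x_{j-28},\qquad n_2=x_2^2x_5x_{j-9}$$
lie in $\mathcal A_j$, with $\phi(n_1)=(5,2)$ and $\phi(n_2)=(0,-1)$. Together with Lemma 7, this shows that
$$\mathcal A_j\ \text{spans}\ \mathbb R^{V_j}, \tag{4}$$
and that $O_F$ has codimension two in the cone over $X_j$.

Let $G\supsetneq F$ be a face. By Lemma 7, $G$ is the zero set of a functional $\ell\circ\phi$ that is nonnegative on $\mathcal A_j$. Then $\ell\ge0$ on $K$, and $\ell$ vanishes at a nonzero point of $K$. So $\ell$ vanishes on an extreme ray of $K$, and $G$ contains $n_1$ or $n_2$.

Let $R'$ be obtained from $R_j$ by inverting the elements of $F$. By (F2) and the previous paragraph, the common zero set of $n_1$ and $n_2$ in $\operatorname{Spec}R'$ is $O_F$. Now put
$$h=\frac{x_9x_{19}}{x_5x_{23}}.$$
Since $x_{23}x_{j-23}\in F$, both
$$hn_1=x_9x_{19}x_{j-28}\qquad\text{and}\qquad hn_2=\frac{(x_9x_{j-9})(x_2^2x_{19}x_{j-23})}{x_{23}x_{j-23}}$$
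lie in $R'$. So $h$ is a rational function on $\operatorname{Spec}R'$ that is regular outside a subset of codimension two.

On the other hand, $R'$ is spanned by Laurent monomials with $\phi$-value in $\Gamma$, whereas $\phi(h)=(4,1)\notin\Gamma$. Hence $h\notin R'$, and $R'$ fails $S_2$.

Finally, $\operatorname{Spec}R'$ is open in the punctured cone, which is a locally trivial $\mathbb C^*$-bundle over $X_j$. So $X_j$ fails $S_2$. ∎

## 6. Proof of Theorem 3

We show that, up to a factor $e^{O(j^2)}$, the degree comes from the monomials with exactly two factors.

Fix $\kappa$ with $1<\kappa<\rho$ and $\kappa^{2a_0}>2$. Choose $a_1\ge7$ such that $\lambda_{a+1}\ge\kappa\lambda_a$ for all $a\ge a_1$. For large $j$ put
$$E_j=\sum_{a=a_1}^{j-a_1}\lambda_a\log(1+\lambda_{j-a}/\lambda_a).$$
This differs from the sum in Theorem 3 by $O(j)$. Indeed, boundedly many terms are omitted. Those with $a<a_1$ are $O(j)$, and those with $a>j-a_1$ are at most $\lambda_{j-a}=O(1)$.

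### Lower bound

Let $\mathcal A'\subset\mathcal A_j$ consist of the products of two variables of weights at least $a_1$. Then $X_{\mathcal A'}$ is the closure of a linear projection of $X_j$, so $\deg X_j\ge\deg X_{\mathcal A'}$.

Different pairs $\{a,j-a\}$ use disjoint sets of variables. So $X_{\mathcal A'}$ is the join, in independent subspaces, of the Segre varieties $\mathbb P^{\lambda_a-1}\times\mathbb P^{\lambda_{j-a}-1}$ for $a_1\le a<j/2$ and, if $j$ is even, the quadratic Veronese variety of $\mathbb P^{\lambda_{j/2}-1}$. Its degree is the product of their degrees
$$\binom{\lambda_a+\lambda_{j-a}-2}{\lambda_a-1}\qquad\text{and}\qquad 2^{\lambda_{j/2}-1}.$$

By Stirling's formula, uniformly for integers $P,Q\ge1$,
$$\log\binom{P+Q-2}{P-1}=P\log(1+Q/P)+Q\log(1+P/Q)+O(\log(P+Q)).$$
There are $O(j)$ factors, each with error $O(j)$. Hence $\log\deg X_j\ge E_j-O(j^2)$.

### Upper bound

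Suppose that $\omega$ is a positive function on $\{1,\dots,j\}$ such that
$$\sum_a\omega(a)\,\bar m_a\le1\qquad\text{for all } m\in\mathcal A_j. \tag{5}$$
Write $\omega(x)=\omega(a)$ for a variable $x$ of weight $a$, and let $n=|V_j|$.

By (4), $R_j$ has Krull dimension $n$. So as $D\to\infty$, the number of monomials of $R_j$ of degree at most $D$ is asymptotic to $\deg X_j\cdot D^n/n!$. These monomials are lattice points of the simplex
$$\Big\{\xi\in\mathbb R_{\ge0}^{V_j}:\ \sum_x\omega(x)\xi_x\le D\Big\},$$
whose volume is $D^n/\big(n!\prod_x\omega(x)\big)$. Therefore
$$\deg X_j\le\prod_{x\in V_j}\omega(x)^{-1}. \tag{6}$$

The obvious choice $\omega(a)=a/j$ bounds $\log\deg X_j$ only by a quantity of order $\rho^j/j^2$. We choose $\omega$ to match the lower bound instead.

Put $\ell_a=\lambda_a$ for $a\ge a_1$, and $\ell_a=\kappa^{a-a_1}\lambda_{a_1}$ for $a<a_1$. Then $\ell_{a+1}\ge\kappa\ell_a$ for all $a$. Define
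$$r_a=\frac{\ell_a}{\ell_{j-a}},\qquad \omega(a)=\frac{r_a}{1+r_a}\quad(0<a<j),\qquad\omega(j)=1 .$$
Then $\omega(a)+\omega(j-a)=1$.

**Lemma 8.** *If $j$ is large, $a+b+c=j$ and $a,b,c\ge a_0$, then $\omega(a)+\omega(b)+\omega(c)\le1$.*

*Proof.* After clearing denominators, the inequality becomes
$$r_ar_b+r_br_c+r_cr_a+2r_ar_br_c\le1 .$$
We have
$$r_ar_b=\frac{\ell_a}{\ell_{a+c}}\cdot\frac{\ell_b}{\ell_{b+c}}\le\kappa^{-2c},$$
and similarly for the other two pairs. Multiplying the three bounds gives $r_ar_br_c\le\kappa^{-j}$. One of $a,b,c$ is at least $j/3$, so the left side is at most
$$2\kappa^{-2a_0}+\kappa^{-2j/3}+2\kappa^{-j}.$$
This is less than $1$ for large $j$. ∎

Lemma 8 says that $\omega(a)+\omega(b)\le\omega(a+b)$ whenever $a,b,j-a-b\ge a_0$. Given a monomial with at least three factors, merge the weights of its factors until two remain. The sum of the $\omega$-values does not decrease, and it ends at $1$. For monomials with one or two factors the sum equals $1$. This proves (5).

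Now (6) gives
$$\log\deg X_j\le\sum_{a=1}^{j-1}\lambda_a\log(1+\ell_{j-a}/\ell_a)=E_j+O(j),$$
where the terms outside $[a_1,j-a_1]$ are estimated as before. This proves the first formula of Theorem 3.

### Asymptotics

Let $j\to\infty$ with fixed parity. For fixed $t$, the term $a=j/2+t$ of $E_j$, divided by $2\rho^{j/2}/j$, tends to $\rho^t\log(1+\rho^{-2t})$.

To justify summing these limits, let $0\le t\le j/2-a_1$ and put $P=\lambda_{j/2-t}\le Q=\lambda_{j/2+t}$. The terms with $a=j/2\pm t$ sum to at most $P\big(1+\log(2Q/P)\big)$. Uniformly in $j$ and $t$,
$$P=O(\kappa^{-t}\rho^{j/2}/j),\qquad \log(Q/P)=O(t).$$
The second estimate holds because the ratios $\lambda_{a+1}/\lambda_a$ are bounded for $a\ge a_1$. Dominated convergence now gives the second formula. ∎

## 7. Proof of Theorem 4

We use the classical aggregation of a bounded integer program into a single knapsack equation [Bra].

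Translate $P$ into the positive orthant, and write $P=\{z\ge0:Cz\le c\}$ with $C$ and $c$ integral. Among the inequalities, list a redundant upper bound on each coordinate twice. Introduce one slack variable for each inequality, and one more to make the sum of all variables constant.

This identifies $P\cap\mathbb Z^d$, by an injective affine map, with a set
$$E=\Big\{\xi\in\mathbb N^n:\ M\xi=b,\ \sum_i\xi_i=D\Big\}.$$
The repeated inequalities ensure that the columns $M_i$ of $M$ are distinct.

Choose an integer row vector $\theta$ such that the numbers $\theta M_i$ are distinct, and such that $\theta(M\xi-b)\ne0$ for each of the finitely many $\xi\in\mathbb N^n\setminus E$ with $\sum\xi_i=D$. For a large integer $W$ put
$$w_i=W+\theta M_i\ge7,\qquad j_0=DW+\theta b .$$
Since $W$ is large, every $\xi\in\mathbb N^n$ with $\sum w_i\xi_i=j_0$ satisfies $\sum\xi_i=D$. So the solution set of this single equation is $E$.

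Let $j>2j_0+\max_i w_i$. The elements of $\mathcal A_j$ involving only $x_{w_1},\dots,x_{w_n}$ and $x_{j-j_0}$ form a face. On this face the exponent of $x_{j-j_0}$ is at most $1$. The elements where it equals $1$ form the face
$$\Big\{x_{j-j_0}\prod_ix_{w_i}^{\xi_i}:\ \xi\in E\Big\},$$
which is affinely isomorphic to $P\cap\mathbb Z^d$. Now apply (F1). ∎
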